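\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LHAPDF}{\texttt{LHAPDF}}

\title{Exact Parton Distributions in Monte Carlos\\
with a Sublinear Number of Interpolations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing Monte Carlo programs interpolate parton distribution functions
(PDFs) a number of times proportional to the number of events $N$.  I
show that $O(N^{2/3})$ calls to an arbitrary PDF library are enough when
$x$ and $Q$ are sampled variables.  The events share a small random pool
of arguments, and almost every request becomes a table look-up.  Each
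event has exactly its original distribution and carries the library's
own PDF values.  For observables that satisfy a stated regularity
condition, the variance grows by at most a factor $1+\epsilon$.  The
exponent $2/3$ is optimal.  For an arbitrary dynamic scale, a variant
needs $O(N^{1/2})$ full interpolations and otherwise 3 multiply-adds per
flavor, where any exact bicubic routine needs 15.  All results are proved
counts of calls and operations.  No timings are reported.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every simulated hadron collision needs PDFs at several values of the
momentum fraction $x$ and the scale $Q$.  A library supplies them by
interpolating in a table.  Sullivan \cite{Sullivan} found that this step
could take 90\% of the run time of a next-to-leading-order (NLO) code.  He
specialized the CTEQ interpolation and saved intermediate results between
calls with equal arguments.  Without changing any result, this made
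matrix-element codes up to 4--5 times faster and showering generators
1.3--2.5 times faster.  PDFs still took 42--48\% of the time of his NLO
code, and he asked whether more efficient algorithms exist.

Later work has made each call cheaper.  Version 6.4 of \LHAPDF\
\cite{LHAPDF} precomputes polynomial coefficients and shares work among
flavors, gaining factors of about 3 for one flavor and 10 for all
\cite{Bothmann}.  Further fast interpolators are found in \texttt{NeoPDF}
\cite{NeoPDF} and \texttt{HOPPET} \cite{Hoppet}, and on graphics
processors \cite{PDFFlow,MadSpace}.  Analytic fits have recently saved
11--30\% of the run time, with changes of up to 2--5\% in cross sections
\cite{Renteria}.  Pilot runs postpone PDF variations until an event is
accepted \cite{Bothmann}.  Interpolation grids \cite{APPLgrid} allow a
fixed set of histograms to be recomputed with other PDFs, but each event
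must first be spread over the grid nodes.  All of these methods pay for a
full evaluation, or a set of interpolation weights, in every event.

The main result of this paper removes that cost.  Sullivan's saved results
help only when an argument happens to repeat.  I make the arguments repeat
from one event to the next, without altering the distribution of any
event.  The number of library calls per event then tends to zero,
whichever library is used.  Table~\ref{tab:summary} summarizes the
results.

\begin{table}[t]
\caption{Cost of PDFs for $N$ events.  ``Reads'' and ``FMA'' count the
stored values and fused multiply-adds used to obtain one flavor in a
typical request.  The first row is the best possible for a bicubic
routine.  Hypotheses are given in the statements cited.
\label{tab:summary}}
\medskip
\centering
\begin{tabular}{lcccl}\hline
Method & Library calls & Reads & FMA & Events\\\hline
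Best routine (Prop.~\ref{prop:floor}) & $\Theta(N)$ & 16 & 15 & unchanged\\
Pool of $x$, $Q$ (Thm.~\ref{thm:main}) & $O(N^{2/3})$ & 1 & 0 & same law\\
Pool of $x$ (Cor.~\ref{cor:x}) & $O(N^{1/2})$ & 4 & 3 & same law\\
Bounded vetoes (Prop.~\ref{prop:veto}) & $O(N^{2/3})$ & 2 & 0 & unchanged\\
\hline
\end{tabular}
\end{table}

The construction has several antecedents.  It uses one random point per
stratum \cite{Haber} and a Metropolis step \cite{Hastings}.  Exact
sampling from a shared list of random points is used in communication
complexity \cite{Harsha}.  The closest work I know reuses coordinates
among samples of a product distribution of fixed dimension
\cite{Kuntz,Toeplitz,Reduced}.  An event generator is not of that form,
since each draw depends on the earlier ones and the number of draws is
random.  To my knowledge the new results are the pooling rule for such
programs, the bound on the correlation it causes
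(Lemma~\ref{lem:cov}), and the resulting optimal number of calls
(Theorems~\ref{thm:main} and~\ref{thm:lower}).
Propositions~\ref{prop:floor} and~\ref{prop:veto} apply classical methods,
credited below.

Section~\ref{sec:levels} describes three levels of optimization.
Section~\ref{sec:results} bounds their cost and statistical error, first
in general and then for a benchmark, for matrix-element codes, and for
showers.  Section~\ref{sec:conclusions} gives recommendations and
limitations.

\section{Levels of optimization}
\label{sec:levels}

The first level changes only the library.  The second changes how the
generator chooses $x$ and $Q$.  The third changes its accept--reject
tests.  A \emph{request} is a demand by the generator for PDFs at one
point $(x,Q)$.  A \emph{call} is an evaluation of the library at one
point, for as many flavors and error sets as are wanted.

\subsection{Modifying the interpolation routine}
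\label{sec:routine}

In an interior cell of the table, the default scheme of \LHAPDF\ gives
each of the $n_f$ flavors as a polynomial
\begin{equation}
P_a(u,v)=\sum_{j,k=0}^3 c_{ajk}\,u^jv^k,\qquad u=\ln x,\quad v=\ln Q^2 .
\label{eq:bicubic}
\end{equation}
The 16 coefficients are an invertible linear function of the 16
surrounding table entries.  If they are stored, Horner's rule evaluates
four cubics in $u$ and one in $v$ with 15 FMAs per flavor.  An argument of
Belaga (see \cite[Sec.~4.6.4]{Knuth}) shows that this cannot be improved.

Allow a routine to store finitely many real constants that depend in any
way on the table.  For each $(u,v)$ it selects, by any rule, a finite
sequence of operations $+,-,\times,\div$ on $u$, $v$, rational numbers
and the stored constants.

\begin{proposition}
\label{prop:floor}
Suppose that the routine returns all $P_a(u,v)$ exactly in real
arithmetic.  For almost every table and almost every $(u,v)$ in the cell,
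it uses at least $16n_f$ stored constants and $15n_f$ additions or
subtractions.
\end{proposition}

\begin{proof}
For almost every table the $16n_f$ coefficients are algebraically
independent over $\mathbb{Q}$.  Fix such a table.  There are countably
many sequences of operations, and distinct rational functions agree only
on a null set.  Hence for almost every $(u,v)$ the selected sequence
computes the $P_a$ identically.  Their coefficients lie in the field
generated by the constants used, so there are at least $16n_f$ of these.

Suppose that the sequence has $A$ additions and subtractions.  Write each
intermediate result as $\lambda g$, with $\lambda$ real and $g$ a rational
function.  Start with $g=u$, $g=v$, or $g=1$ for a constant.  Products and
quotients act on $\lambda$ and $g$ separately.  For sums write
$\lambda_1g_1\pm\lambda_2g_2=\lambda_1(g_1+\theta g_2)$, or
$\pm\lambda_2g_2$ if $\lambda_1=0$.  All coefficients of the outputs then
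lie in a field generated by at most $A$ numbers $\theta$ and the $n_f$
final factors $\lambda$.  Thus $A+n_f\ge16n_f$.
\end{proof}

An FMA contains one addition, so the count of 15 is optimal.  The proof
assumes that the arguments range over a continuum fixed in advance.  The
next level gives up that assumption.

\subsection{Modifying the arguments}
\label{sec:pool}

Map the range of $x$ and the range of $Q$ monotonically onto two separate
copies of $[0,1]$.  Cut each copy into $K$ equal open intervals.  These
$2K$ intervals $I_i$ are the \emph{strata}.

A generator builds an event from a sequence of random choices.  Some of
them, $y_1,\dots,y_T$, are momentum fractions or scales, and I call them
\emph{draws}.  The number $T$ may be random.  The history $H_t$ consists
of all choices made before draw $t$.  It determines whether that draw is
an $x$ or a $Q$, and it determines its density $p_t$ on $[0,1]$.  A draw
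may fall outside $[0,1]$, for example below a shower cutoff.  It is then
left alone and used in no request.  I make the following assumption.

\begin{quote}
\textbf{(A)} Each request is made at an $x$-draw and a $Q$-draw of the
event.  Ratios of values of $p_t$ can be computed, $p_t\le B$, and $p_t$
has total variation at most $V$.  Given the history up to and including a
draw, the expected number of requests that use it is at most $r$.
Finally, $\E T^2<\infty$.
\end{quote}

A fixed scale can be included by adding one column to the table below.
Scales that are functions of the whole final state are treated in
Sec.~\ref{sec:me}.

Before the run, choose independently one uniform point $\xi_i$ in each
stratum.  This is the \emph{pool} $\xi$.  Call the library at the $K^2$
pairs of a pooled $x$ and a pooled $Q$, and store the results.  During the
run, make each draw as follows.
\begin{enumerate}
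\item Generate $y$ from $p_t$ as usual, and a uniform $U\in[0,1]$.  Let
$I_i$ be the stratum containing $y$.
\item If the current event has already read $\xi_i$, keep $y$.
\item Otherwise read $\xi_i$, and replace $y$ by $\xi_i$ if
$U\,p_t(y)<p_t(\xi_i)$.
\end{enumerate}
A request whose two arguments were both replaced is answered from the
stored table.  Any other request goes to the library.  Either way the
event receives the library's value at its actual arguments.  The overhead
per draw does not depend on the number of flavors or error sets, and the
test in step 3 is unnecessary when $p_t$ is constant on the stratum.  The
rule is listed in the Appendix.

\begin{lemma}
\label{lem:law}
Condition on everything that an event has seen so far, including
discarded values.  Then the entries of the pool that it has not read are
independent and uniform in their strata, and its next draw has density
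$p_t$.  In particular, each event has exactly the distribution produced
by the unmodified generator.
\end{lemma}

\begin{proof}
The entry to be read is selected using only values already seen and fresh
random numbers.  By induction the unread entries keep their original
joint law.  In a stratum that has been read, $y$ is kept.  In an unread
stratum, the probability density for a move from $y$ to $y'$ is
\[
p_t(y)\,K\min\{1,p_t(y')/p_t(y)\}=K\min\{p_t(y),p_t(y')\}.
\]
This is symmetric, so each point gains as much probability as it loses.
All other choices of the generator are unchanged.
\end{proof}

The distribution in the lemma includes the randomness of the pool.
Different events use the same pool and are therefore correlated.  The
main task of Sec.~\ref{sec:results} is to bound this correlation.

\subsection{Modifying the veto tests}
\label{sec:veto}

Many PDF values serve only to decide whether a uniform number $U$
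satisfies $U<a$.  Here $a=cf_1/f_2$ in backward evolution
\cite{Sjostrand} and $a=cf_1f_2$ in unweighting, where $f_1,f_2$ are PDF
values and $c\ge0$ is known.  The squeeze method \cite{Marsaglia,Devroye}
applies to such tests.

Cover the sampled region by $K\times K$ boxes, with edges on the flavor
thresholds.  For each box and flavor, store an interval that contains
every value returned by the library in that box.  One call at the center
and a Lipschitz constant give an interval of width at most $\Lambda/K$,
with $\Lambda$ independent of $K$.  If neither of the two intervals in a
test contains zero, their endpoints give bounds $a^-\le a\le a^+$.  Accept
if $U<a^-$ and reject if $U\ge a^+$.  In all other cases call the library.

Every decision is the original one, so a given seed produces the same
events as before.  This remains true in floating point if the intervals
include the library's rounding error and $a^\pm$ are computed by the same
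operations as $a$, because correct rounding is monotone.

\section{Optimization results}
\label{sec:results}

Let $W$ be an observable of one event, including its weight, with mean
$\mu$ and variance $\sigma^2$.  Let $\overline W$ be its average over $N$
events.  By Lemma~\ref{lem:law}, $\E\overline W=\mu$.  Given the pool, the
events are independent and identically distributed.  Hence
\begin{equation}
\Var\overline W=\frac{\sigma^2}{N}+\Big(1-\frac1N\Big)\Var G,
\qquad G=\E[W\mid\xi].
\label{eq:var}
\end{equation}

\subsection{Number of calls and statistical error}
\label{sec:main}

The following quantities all refer to the \emph{unmodified} generator.
Let $m_t(H,y)$ be the expected value of $W$ when the generator is
continued from history $H$ with draw $t$ equal to $y$.  Let $\bar m_t$ be
the conditional mean of $m_t(H_t,y_t)$ given $H_t$ and the stratum of
$y_t$.  Let $\omega_t$ be the oscillation (supremum minus infimum) of
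$m_t(H_t,\cdot)$ on the part of that stratum where $p_t>0$.  Put
\[
s_t^2=\E\big[(m_t(H_t,y_t)-\bar m_t)^2\big],\qquad
\ell_{ti}=\E\big[\omega_t\,\mathbf 1\{y_t\in I_i\}\big].
\]
Events with $T<t$, or with $y_t$ outside $[0,1]$, contribute zero.

Call $W$ \emph{regular} if it takes values in an interval of length $w$,
and if for all $K$, $t$ and $i$
\begin{equation}
\ell_{ti}\le L_t/K^2,\qquad\text{where}\quad\sum_t\sqrt{tL_t}<\infty .
\label{eq:regular}
\end{equation}
This does not require $W$ to be continuous.  Suppose that $m_t(H,\cdot)$
is uniformly Lipschitz apart from jumps, and that the expected number of
jumps in an interval is at most a constant times its length.  Then the
first condition holds, because a stratum is hit with probability at most
$B/K$ and the mean oscillation on it is $O(1/K)$.  Cuts are therefore
allowed when their position in $y_t$ is spread out by the other variables.

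\begin{theorem}
\label{thm:main}
Assume \textup{(A)}, and generate $N$ events by the rule of
Sec.~\ref{sec:pool}.
\begin{enumerate}
\item[(i)] Each event has its original distribution and the library's own
PDF values.
\item[(ii)] The expected number of calls is at most $K^2+DN/K$, where
\[
D=r\Big(\tfrac12B\,\E[T(T-1)]+\tfrac14V\,\E T\Big).
\]
Every other request is a look-up of one value per flavor.
\item[(iii)] For regular $W$, $\Var\overline W\le\sigma^2/N+C/K^3$, where
\[
C=\frac12\Big(\sum_tL_t\Big)^2+B^2w\Big(\sum_t\sqrt{(t-1)L_t}\Big)^2 .
\]
\end{enumerate}
For fixed $\epsilon>0$ and $\sigma,C>0$, the choice
$K=\lceil(CN/\epsilon\sigma^2)^{1/3}\rceil$ gives
$\Var\overline W\le(1+\epsilon)\sigma^2/N$ with $O(N^{2/3})$ expected
calls.
\end{theorem}

The exponent does not depend on the dimension of phase space or on the
number of emissions.  With $K\propto N^{2/5}$ instead, both the calls per
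event and the relative excess variance are $O(N^{-1/5})$.

The proof rests on the next lemma.  It is in the spirit of the revealment
inequality of Schramm and Steif \cite{Schramm}: a program that rarely
reads any particular input says little about the inputs as a whole.  Here
the probability of reading is bounded conditionally on the past, and only
the variation of $W$ within strata enters.  The lemma holds for any
number of strata on each axis.

\begin{lemma}
\label{lem:cov}
Suppose that, given the history, each draw falls in each stratum with
probability at most $\beta$.  For every square-integrable $W$,
\begin{align}
\Var G&\le\beta\Big(\sum_ts_t\Big)^2, \label{eq:cov1}\\
\Var G&\le\frac14\sum_i\Big(\sum_t\ell_{ti}\Big)^2
 +2\beta^2\Big(\sum_t\sqrt{t-1}\,s_t\Big)^2 . \label{eq:cov2}
\end{align}
\end{lemma}

\begin{proof}
Follow one event.  Let $\F_t^-$ be everything it has seen after step 1 of
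draw $t$.  Let $\F_t^+$ contain in addition the entry read in that draw,
if there is one.  When $T<t$, both are the complete record of the event,
and $\F_0^+$ is trivial.  Write
$\Delta_tZ=\E[Z\mid\F_t^+]-\E[Z\mid\F_t^-]$, and let $\|\cdot\|$ be the
$L^2$ norm.

Let $\varphi$ be a square-integrable function of the pool.  By
Lemma~\ref{lem:law}, its conditional expectation changes only when an
entry is read.  Martingale increments at different times are orthogonal,
and $W$ is a function of the complete record.  Therefore
\begin{equation}
\Cov(G,\varphi)=\Cov(W,\varphi)=\sum_t\E[\Delta_tW\,\Delta_t\varphi].
\label{eq:mart}
\end{equation}

\emph{Increments of $W$.}  If draw $t$ is not made in $[0,1]$, then
$\Delta_tW=0$.  Otherwise Lemma~\ref{lem:law} gives
$\E[W\mid\F_t^+]=m_t(H_t,y_t)$, where $y_t$ is the final value of the draw
and $(H_t,y_t)$ has its original law.  The stratum is known at $\F_t^-$,
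and hence so are $\bar m_t$ and $\omega_t$.  A conditional expectation is
the best mean-square predictor, and a variable confined to an interval of
length $\omega$ has variance at most $\omega^2/4$.  Thus
\begin{equation}
\|\Delta_tW\|\le s_t,\qquad
\E[(\Delta_tW)^2\mid\F_t^-]\le\omega_t^2/4 .
\label{eq:dW}
\end{equation}

\emph{Increments of $\varphi$.}  Given $\F_{t-1}^+$, $\varphi$ is a
function of the independent unread entries.  Take its orthogonal
(Hoeffding) decomposition \cite{Hoeffding},
\[
\varphi=\varphi_0+\sum_i\varphi_i(\xi_i)
 +\sum_{i<j}\varphi_{ij}(\xi_i,\xi_j)+\cdots,
\]
in which each nonconstant term has mean zero in each of its arguments.
Put $a_t=\sum_i\|\varphi_i\|^2$ and $b_t=\sum_{i<j}\|\varphi_{ij}\|^2$,
with norms taken over the unread entries.  Then
$a_t+b_t\le\Var(\varphi\mid\F_{t-1}^+)$, so
$\E a_t+\E b_t\le\Var\varphi$.

The next entry to be read is chosen independently of the unread entries,
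and it is $j$ with probability at most $\beta$.  In that case
$\Delta_t\varphi=\varphi_j(\xi_j)$.  Hence
\begin{equation}
\|\Delta_t\varphi\|^2\le\beta\,\E a_t\le\beta\Var\varphi .
\label{eq:dphi}
\end{equation}
Reading $\xi_j$ also removes $\varphi_j$ and replaces every other
$\varphi_i$ by $\varphi_i+\varphi_{ij}(\cdot,\xi_j)$.  Averaged over
$\xi_j$, the squared norm of this function is
$\|\varphi_i\|^2+\|\varphi_{ij}\|^2$.  Each pair $\{i,j\}$ can contribute
in two ways, so
\begin{equation}
\E a_{t+1}\le\E a_t+2\beta\,\E b_t\le\E a_t+2\beta\Var\varphi .
\label{eq:growth}
\end{equation}

\emph{Choice of $\varphi$.}  First take $\varphi=G$.
Equations~(\ref{eq:mart})--(\ref{eq:dphi}) and the Cauchy--Schwarz
inequality give $\Var G\le(\beta\Var G)^{1/2}\sum_ts_t$.  This is
(\ref{eq:cov1}).

Next write $G=\mu+\sum_iG_i+R$, where $G_i=\E[G\mid\xi_i]-\mu$.  The terms
are orthogonal.  For $\varphi=R$ we have $a_1=0$, so (\ref{eq:dphi}) and
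(\ref{eq:growth}) give $\|\Delta_tR\|^2\le2\beta^2(t-1)\|R\|^2$.  Since
$\Cov(G,R)=\|R\|^2$, Eq.~(\ref{eq:mart}) yields
\[
\|R\|\le\sqrt2\,\beta\sum_t\sqrt{t-1}\,s_t .
\]

Finally take $\varphi=G_i$.  Its increment is $G_i(\xi_i)$ if $\xi_i$ is
read in draw $t$, and zero otherwise.  Reading $\xi_i$ requires
$y_t\in I_i$.  The Cauchy--Schwarz inequality conditional on $\F_t^-$,
together with (\ref{eq:dW}), gives
\[
\|G_i\|^2=\Cov(G,G_i)\le\tfrac12\|G_i\|\sum_t\ell_{ti}.
\]
Inserting the last two bounds into $\Var G=\sum_i\|G_i\|^2+\|R\|^2$ proves
(\ref{eq:cov2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:law}.

For (ii), condition on the past at draw $t$.  At most $t-1$ entries have
been read, so step 2 applies with probability at most $(t-1)B/K$.  The
probability of a rejection in step 3 in the stratum $I_i$ is at most
\[
K\iint_{I_i^2}\big(p_t(y)-p_t(y')\big)_+\,dy\,dy'
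=K\iint_{I_i^2,\;y<y'}|p_t(y)-p_t(y')|\,dy\,dy'\le\frac{V_i}{4K},
\]
where $V_i$ is the variation of $p_t$ on $I_i$.  The inequality holds
because the pairs $y<y'$ that enclose a given point have area at most
$1/(4K^2)$.  Sum over strata, multiply by $\Pr(T\ge t)$, and sum over $t$.
The expected number of draws in $[0,1]$ that are not replaced is at most
$D/(rK)$.  Each leads on average to at most $r$ calls.  Filling the table
takes $K^2$ more.

For (iii), use (\ref{eq:cov2}) with $\beta=B/K$.  There are $2K$ strata,
so its first term is at most $(\sum_tL_t)^2/(2K^3)$.  Also
\[
s_t^2\le\frac14\E\,\omega_t^2\le\frac w4\sum_i\ell_{ti}\le\frac{wL_t}{2K},
\]
which bounds the second term by $B^2w(\sum_t\sqrt{(t-1)L_t})^2/K^3$.
Equation~(\ref{eq:var}) completes the proof.
\end{proof}

A bin edge at a \emph{fixed} value of a pooled variable violates
(\ref{eq:regular}).  An example is a histogram of a transverse momentum
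that also serves as the scale.  The simplest remedy is to put such edges
on boundaries of strata, where they do not contribute to $\omega_t$.  If
finitely many edges in $Q$ are not known in advance, use
$K_x\propto N^{1/3}$ strata in $x$ and $K_Q\propto N^{1/2}$ in $Q$.  A
bounded number of $Q$-strata then have $\ell_{ti}=O(1/K_Q)$.  With the
same summability in $t$, Eq.~(\ref{eq:cov2}) gives
$\Var G=O(K_x^{-3}+K_Q^{-2})$, and the number of calls is $O(N^{5/6})$.

\subsection{A benchmark and a lower bound}
\label{sec:bench}

The simplest generator draws $y_1$ (for $x$) and $y_2$ (for $Q$)
independently and uniformly, and makes one request.  Consider the cuts
\[
W_\gamma=\mathbf 1\{y_2<\gamma(y_1)\},
\]
where $\gamma$ is any Lipschitz function with slope between $1/2$ and
$3/2$.  Every draw is replaced, so there are exactly $K^2$ calls.

For $\gamma(y)=y$ the error can be found exactly.  Among the $K^2$ pairs
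of strata, only the $K$ diagonal pairs give a random result, and these are
independent fair coins.  Hence $\Var G=1/(4K^3)$ and $\sigma^2=1/4$, so
\[
\Var\overline W=\frac{\sigma^2}{N}\Big(1+\frac{N-1}{K^3}\Big).
\]
For $N=10^8$ and $K=10^3$, the number of calls falls by a factor of 100
and the variance rises by 10\%.

The same benchmark shows that the exponent in Theorem~\ref{thm:main}
cannot be lowered.  The proof uses Bakhvalov's method of random bumps
\cite{Bakhvalov}.

\begin{theorem}
\label{thm:lower}
(i) For every $\gamma$, the pool gives a mean-square error of at most
$1/(4N)+9/K^3$.

(ii) Consider any random sample of points $(y_1,y_2)$, produced without
knowledge of $\gamma$, that contains on average at most $S$ distinct
points.  Consider any estimate of $\E W_\gamma$ computed from the sample
and the values of $W_\gamma$ on it.  For some $\gamma$ its mean-square
error is at least $1/(256n^3)$, where $n=\lceil\sqrt{2S}\,\rceil$.
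\end{theorem}

If every event is to carry a value obtained from the library at its own
arguments, each distinct point costs a call.  A mean-square error of
$O(1/N)$ for all these cuts therefore requires $\Omega(N^{2/3})$ calls,
however the events are generated or weighted.

\begin{proof}
(i) The function $m_1$ is $\gamma$ clipped to $[0,1]$, so we may take
$L_1=3/2$.  The function $m_2$ varies on a stratum only if $\gamma(y_1)$
lies in it.  This has probability at most $2/K$, so $L_2=2$.  With $B=w=1$
we get $C=49/8+2<9$.

(ii) Cut the unit square into $n^2$ equal cells.  Choose $k$ uniformly
from the $2n-1$ integers with $|k|<n$.  The line $y_2=y_1+k/n$ runs
diagonally through $n-|k|$ cells.  In each of them add to the line a
symmetric tent of height $1/(4n)$, with an independent random sign.  The
resulting $\gamma$ has slopes between $1/2$ and $3/2$.  Each sign affects
$W_\gamma$ only in the interior of its own cell, and contributes
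$\pm1/(8n^2)$ to the mean.

Call a cell empty if its interior contains no sample point.  The estimate
is independent of the signs in empty cells.  Given the sample and $k$,
each empty cell on the line therefore contributes $1/(64n^4)$ to a lower
bound on the mean-square error.  On average at least $n^2-S\ge n^2/2$
cells are empty, and each lies on the line with probability $1/(2n-1)$.
The error averaged over $\gamma$ is thus at least
\[
\frac{n^2/2}{(2n-1)\,64n^4}\ge\frac1{256n^3}.\qedhere
\]
\end{proof}

\subsection{Matrix-element codes}
\label{sec:me}

Theorem~\ref{thm:main} applies directly if the two momentum fractions are
sampled one after the other, and the scale is fixed or is itself sampled.
A code that samples $x_1x_2$ and a rapidity must be rewritten to sample
$x_1$ and then $x_2$ given $x_1$.  The replacement is made before any
momenta are built.  An NLO event and its counter-events are therefore
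evaluated at a genuine phase-space point, and their cancellation is
untouched.  A counter-event that needs a momentum fraction other than a
draw still goes to the library.

Often the scale is a complicated function of the final state.  In that
case pool only $x$.  At fixed $x$, Eq.~(\ref{eq:bicubic}) is a cubic in
$v$ on each of the $n_Q$ intervals of the library's table.  Store its four
coefficients, which four calls determine, for every pooled $x$ and every
interval.

\begin{corollary}
\label{cor:x}
Assume \textup{(A)} with only the momentum fractions counted as draws, and
let the scales be arbitrary.  Each event has its original distribution.
The expected number of calls is at most $4n_QK+DN/K$.  Every other request
takes 4 reads and 3 FMAs per flavor, and equals the library's interpolant
in exact arithmetic.  If $W$ lies in an interval of length $w$, and
$\nu_t$ is the expected total variation of $m_t(H_t,\cdot)$ (counted as
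zero when $T<t$), then
\[
\Var\overline W\le\frac{\sigma^2}{N}
 +\frac{B^2w}{4K^2}\Big(\sum_t\sqrt{\nu_t}\Big)^2 .
\]
When the sum is finite, a variance of at most $(1+\epsilon)\sigma^2/N$
needs $O(N^{1/2})$ calls.
\end{corollary}

\begin{proof}
The law and the number of calls follow as before.  Each stratum has
conditional probability at most $B/K$.  Each oscillation is at most $w$,
and the oscillations on the strata sum to at most the total variation.
Hence $s_t^2\le Bw\nu_t/(4K)$.  Apply (\ref{eq:cov1}) and (\ref{eq:var}),
and take $K$ proportional to $\sqrt{N/\epsilon}$.
\end{proof}

This version allows bin edges anywhere, and it covers scale variations.
Compared with the optimal routine of Proposition~\ref{prop:floor}, the
interpolation takes one fifth of the arithmetic and one quarter of the
reads.  For unbounded weights of finite variance the estimate is still
unbiased, and (\ref{eq:cov1}) still applies.

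\subsection{Showering event generators}
\label{sec:showers}

Consider backward evolution by the veto algorithm, with a fixed bounded
overestimate of bounded variation on a fixed range of $z$.  Take $y$
linear in $\ln x$ and in $\ln Q^2$.  The trial scale has a shifted
exponential density, and $\ln(x/z)$ has a translate of a fixed density.
The number of trials is bounded by a Poisson variable, and each trial
makes two draws and two requests.  The shower therefore satisfies (A).
Theorem~\ref{thm:main} supplies actual PDF values for all error sets, as
needed for reweighting.  However, $D$ grows at least as the square of the
number of trials, so the guaranteed gain begins only at very large $N$.

When the values are needed only for vetoes, the third level avoids this
problem.  For each test put $\eta=\Lambda/(K\min\{|f_1|,|f_2|\})$.
Rounding is neglected in the following count.

\begin{proposition}
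\label{prop:veto}
The method of Sec.~\ref{sec:veto} leaves every event unchanged.  If
$\eta\le1/4$, the probability that a test needs the library is at most
$4\eta$ times the probability that it is passed.  Suppose that
$|f_1|,|f_2|\ge f_0>0$ in all tests, and that an event has on average
$n_{\rm acc}$ passed tests.  Then for $K\ge4\Lambda/f_0$ the expected
number of calls made for the tests of $N$ events is at most
\[
K^2+\frac{8\Lambda\,n_{\rm acc}}{f_0}\,\frac NK ,
\]
which is $O(N^{2/3})$ for $K\propto N^{1/3}$.  If we assume only that the
PDFs in the tests are almost surely nonzero, and that the mean number of
tests is finite, then $o(N)$ calls suffice.
\end{proposition}

\begin{proof}
If $\eta\le1/4$, neither interval contains zero, and the endpoints of each
have a ratio of at most $1/(1-\eta)$.  If $a\le0$, then $a^+\le0$ and the
test is decided.  Otherwise $a^+\le(1-\eta)^{-2}a^-\le(1+4\eta)a^-$.  The
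test is then undecided with probability
\[
\min\{a^+,1\}-\min\{a^-,1\}\le4\eta\min\{a,1\},
\]
and $\min\{a,1\}$ is the probability that it is passed.  An undecided test
costs two calls.  Summing over tests gives the stated bound.

In general an event costs on average at most
$2\,\E\sum_{\rm tests}\min\{1,4\eta\}$ calls.  This tends to zero as
$K\to\infty$, by dominated convergence.  Take $K\propto N^{1/3}$.
\end{proof}

The first bound involves passed tests only, so rejected trials do not add
to it.  PDF values that a shower uses to set its overestimates are not
covered by the proposition.

\section{Conclusions}
\label{sec:conclusions}

The optimizations of Ref.~\cite{Sullivan} and its successors lower the
cost of one PDF call.  For bicubic tables the arithmetic in that call
cannot fall below 15 additions per flavor.  The number of calls, however,
need not be proportional to the number of events.  A shared random pool
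reduces it to $O(N^{2/3})$, with exact PDF values, no bias, and an
arbitrarily small increase in variance.  No smaller order is possible when
each event must carry a value returned by the library.  Because the
library is a black box in Theorem~\ref{thm:main}, the saving adds to any
improvement of the library, and applies equally to slower and more
accurate interpolations.

I recommend pooling $x$ and $Q$ in matrix-element codes that sample the
scale or hold it fixed, and pooling $x$ alone in those that do not.
Showers should use stored bounds wherever only a decision is needed.
Events that share a pool are correlated, so errors are best estimated from
a few independent pools.  An adaptive integrator should take a new pool
after each adaptation.

These statements concern calls and operations, and I have not measured run
times.  The total time remains linear in $N$, and the overall gain is
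limited by the fraction of time that a program spends on PDFs.  The pool
has a small overhead per draw, and a table of $K^2$ points may not fit in
the processor cache.  The best value of $K$ on a given machine has to be
found by measurement.

\appendix
\section{A routine for pooled draws}

This listing expresses steps 2 and 3 of Sec.~\ref{sec:pool}.  It has not
been compiled or run.  The variables $x$ and $Q$ each need their own
arrays \texttt{XI} and \texttt{LAST}.  The stored table is used when both
arguments of a request have a nonzero \texttt{IP}.

\begin{verbatim}
C  Y     draw in (0,1) from density P; may be overwritten
C  U     independent uniform random number
C  XI    pool; XI(I) is uniform in ((I-1)/K, I/K)
C  LAST  last event to read each entry (initially 0)
C  IEV   current event number (1, 2, ...)
C  IP    index in the pool, or 0 if Y is kept
      SUBROUTINE POOL(Y,U,P,K,XI,LAST,IEV,IP)
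      IMPLICIT NONE
      INTEGER K,IEV,IP,I,LAST(K)
      DOUBLE PRECISION Y,U,P,XI(K)
      EXTERNAL P

      IP=0
      I=MIN(INT(K*Y)+1,K)
      IF (LAST(I).EQ.IEV) RETURN
      LAST(I)=IEV
      IF (U*P(Y).LT.P(XI(I))) THEN
         Y=XI(I)
         IP=I
      ENDIF
      END
\end{verbatim}

\begin{thebibliography}{99}
\bibitem{Sullivan} Z.~Sullivan, \emph{Fast evaluation of CTEQ parton
distributions in Monte Carlos}, arXiv:hep-ph/0407033.
\bibitem{LHAPDF} A.~Buckley et al., Eur.\ Phys.\ J.\ C 75 (2015) 132,
arXiv:1412.7420.
\bibitem{Bothmann} E.~Bothmann et al., \emph{Accelerating LHC event
generation with simplified pilot runs and fast PDFs}, arXiv:2209.00843.
\bibitem{NeoPDF} T.~R.~Rabemananjara, \emph{NeoPDF}, arXiv:2510.05079.
\bibitem{Hoppet} A.~Karlberg, P.~Nason, G.~Salam, G.~Zanderighi and
F.~Dreyer, \emph{HOPPET v2 release note}, arXiv:2510.09310.
\bibitem{PDFFlow} S.~Carrazza, J.~M.~Cruz-Martinez and M.~Rossi,
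\emph{PDFFlow}, arXiv:2009.06635.
\bibitem{MadSpace} T.~Heimel, O.~Mattelaer and R.~Winterhalder,
\emph{MadSpace}, arXiv:2602.06895.
\bibitem{Renteria} S.~A.~Ochoa-Oreg\'on et al., Phys.\ Rev.\ D 110 (2024)
036019; D.~F.~Renter\'{\i}a-Estrada, arXiv:2611.08272.
\bibitem{APPLgrid} T.~Carli et al., Eur.\ Phys.\ J.\ C 66 (2010) 503.
\bibitem{Haber} S.~Haber, Math.\ Comp.\ 20 (1966) 361.
\bibitem{Hastings} N.~Metropolis et al., J.\ Chem.\ Phys.\ 21 (1953) 1087;
W.~K.~Hastings, Biometrika 57 (1970) 97.
\bibitem{Harsha} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan,
IEEE Trans.\ Inf.\ Theory 56 (2010) 438.
\bibitem{Kuntz} J.~Kuntz, F.~R.~Crucinio and A.~M.~Johansen,
\emph{Product-form estimators: exploiting independence to scale up Monte
Carlo}, arXiv:2102.11575.
\bibitem{Toeplitz} J.~Dick, T.~Goda and H.~Murata, \emph{Toeplitz Monte
Carlo}, arXiv:2003.03915.
\bibitem{Reduced} J.~Dick, A.~Ebert, L.~Herrmann, P.~Kritzer and M.~Longo,
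\emph{The fast reduced QMC matrix-vector product}, arXiv:2305.11645.
\bibitem{Knuth} D.~E.~Knuth, \emph{The Art of Computer Programming},
Vol.~2, 3rd ed., Addison-Wesley, 1997.
\bibitem{Sjostrand} T.~Sj\"ostrand, Phys.\ Lett.\ B 157 (1985) 321.
\bibitem{Marsaglia} G.~Marsaglia, Comput.\ Math.\ Appl.\ 3 (1977) 321.
\bibitem{Devroye} L.~Devroye, \emph{Non-Uniform Random Variate
Generation}, Springer, 1986.
\bibitem{Schramm} O.~Schramm and J.~E.~Steif, Ann.\ Math.\ 171 (2010) 619.
\bibitem{Hoeffding} W.~Hoeffding, Ann.\ Math.\ Statist.\ 19 (1948) 293.
\bibitem{Bakhvalov} N.~S.~Bakhvalov, \emph{On the approximate calculation
of multiple integrals} (1959), English translation in J.\ Complexity 31
(2015) 502.
\end{thebibliography}

\end{document}
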